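# Emergent topological localization in Bose-Hubbard ladders beyond all orders in the leg hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A singly occupied rung in a density wave of a Bose-Hubbard ladder can be trapped by the zero mode of an emergent Su-Schrieffer-Heeger chain. This effect has been derived for large repulsion $U$ and for times up to about $U/J_\parallel^2$, where $J_\parallel$ is the leg hopping. We obtain the emergent chain for every $U>0$ and find exact many-body zero modes of the resulting model at any defect density. We show that the trapped defect starts to move at order $J_\parallel^2$. A weak uniform tilt $\Delta$ stops this motion and preserves the zero mode. For the full bosonic Hamiltonian and almost all $U$ and small $\Delta$, we prove that an antisymmetric defect then stays localized for times of order $J_\parallel^{-n}$ as $J_\parallel\to0$, with $n\propto1/\Delta$. The lifetime can therefore be made to exceed any prescribed power of $1/J_\parallel$.

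---

Interactions can generate topological bands in a lattice that has none. Wellnitz *et al.* [1] found a simple example in the bosonic ladders used in quantum gas microscopes [2]. When doubly occupied and empty rungs alternate, a rung with one atom (a singlon) moves with alternating rates. It sees a Su-Schrieffer-Heeger (SSH) chain [3] with an interface at its starting point, and the zero mode of the interface can trap it. Their derivation expands in the ratio of rung hopping to $U$, treats defects one at a time, and neglects processes that set in at times of order $U/J_\parallel^2$.

Tilted lattices offer a way to slow such processes. They approximately conserve the dipole moment [4], which preserves density waves [5] and restricts the motion of defects [6]. Rigorous lifetime bounds are known for approximately conserved charges [7] and for gapped or locally gapped states [8]. They do not directly cover the SSH mode, which lies between two bands and can exchange energy of either sign with its background. Recent results on persistent memory in spin ladders [9] use an exact chiral symmetry, which the Bose-Hubbard ladder lacks at finite $U$.

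In this Letter we identify a process that moves the trapped defect and show that a tilt suppresses it. Our main result is a theorem for the full Bose-Hubbard Hamiltonian, with no restriction on site occupations. It raises the time scale of topological localization from $J_\parallel^{-2}$ to an arbitrary power of $1/J_\parallel$.

***Model.—*** We take an open ladder of $L$ rungs and set $\hbar=J_\perp=1$ and $g=J_\parallel/2$:

$$H=\sum_j h_j+\Delta D+gV,\qquad D=\sum_j j\,n_j,\qquad V=-\sum_{j,\alpha}\big(b^\dagger_{j+1,\alpha}b_{j,\alpha}+\text{H.c.}\big),\tag{1}$$

$$h_j=-\tfrac12\big(b^\dagger_{j,1}b_{j,2}+\text{H.c.}\big)+\tfrac U2\sum_{\alpha=1,2} n_{j,\alpha}(n_{j,\alpha}-1).$$

Here $n_j=n_{j,1}+n_{j,2}$. At $\Delta=0$ this is the model of Ref. [1]. Define

$$R=\sqrt{1+U^2/4},\qquad c=1/R,\qquad \kappa=R-U/2,\qquad \varepsilon=1-c .$$

With $a_\pm=(b_1\pm b_2)/\sqrt2$, four rung eigenstates matter. They are the empty rung $|0\rangle$, the singlons $|\pm\rangle=a_\pm^\dagger|0\rangle$ with energies $E_\pm=\mp\frac12$, and the lowest two-atom state $|2\rangle$ (the doublon) with $E_2=-\kappa$.

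The density wave (DW) has doublons on the odd rungs and empty even rungs. The state $|\mathrm{def}\rangle$ is the DW with $|-\rangle$ on rung $0$.

***Effective SSH chain at any interaction strength.—*** Diagonalizing the rung gives $a_\sigma|2\rangle=\sigma\sqrt{1+\sigma c}\,|\sigma\rangle$. The only hops that conserve the rung energy swap a singlon with a neighboring $0$ or $2$. Their amplitudes are $-g\,t_\sigma(0)$ and $-g\,t_\sigma(2)$, with $t_\sigma(0)=1$ and $t_\sigma(2)=1+\sigma c$. With units restored, the swap rate with a doublon is

$$J_\pm=J_\parallel\left(1\pm\frac{2J_\perp}{\sqrt{U^2+4J_\perp^2}}\right).\tag{2}$$

At large $U$ this reduces to the rate $J_\parallel(1\pm2J_\perp/U)$ of Ref. [1]. We call the sum of these swaps and $\Delta D$ the swap model.

As in the infinite-$U$ Hubbard chain [10], swaps conserve the *word* $w$ of 0's and 2's that remains when singlons are deleted. We put its letters at half-integers, so that singlons occupy integer positions $x$. A *kink* is a pair of equal adjacent letters.

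The word of $|\mathrm{def}\rangle$ is $w^0=\dots0202\,2020\dots$, with one kink at $x=0$. The zero mode found in Ref. [1] becomes

$$\psi_0(2k)=\sqrt{P_0}\,(-\varepsilon)^{|k|},\qquad \psi_0(2k+1)=0,\qquad P_0=\frac{1-\varepsilon^2}{1+\varepsilon^2}.\tag{3}$$

At $U=2J_\perp$, the value simulated in Ref. [1], the expanded rate $J_-$ vanishes. Equation (2) instead gives $\varepsilon\approx0.29$ and $P_0\approx0.84$.

***Many-body zero modes.—*** The zero mode extends to any number of singlons and to any tilt.

**Proposition.** *Let a finite word consist of blocks $02$ and $20$ whose ends are at even $x$. Define $z_\sigma$ on even $x$ by*
$$t_\sigma(w_{x+1/2})\,z_\sigma(x)+t_\sigma(w_{x+3/2})\,z_\sigma(x+2)=0 .$$
*For any species $\sigma_1,\dots,\sigma_N$ and any $\Delta$, the state*
$$\sum_{x_1\le\dots\le x_N\ \mathrm{even}}\ \prod_i z_{\sigma_i}(x_i)\,|x_1,\dots,x_N\rangle\tag{4}$$
*is annihilated by the swaps and is an exact eigenstate of the swap model.*

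*Proof.* One swap leads to a configuration in which a single coordinate $x_i$ is odd. All other coordinates are even, so both predecessors $x_i\pm1$ respect the ordering. Their amplitudes cancel by the definition of $z_\sigma$. Moving a singlon past a 0 raises $D$ by one, and moving it past a 2 lowers $D$ by one. Hence $D$ is the same for all terms of (4). ∎

The Proposition applies, for example, to any alternating sequence of the two topological defects of Ref. [1], namely $|-\rangle$ in place of $|0\rangle$ and $|+\rangle$ in place of $|2\rangle$. Many-body zero modes of other constrained models are studied in Ref. [11].

***Motion of the interface.—*** At $\Delta=0$, the mode $\psi_0$ is degenerate with its translate by two rungs. The two are coupled at second order by $g^2\theta$, and we show in the Supplementary Information that

$$\theta<-\frac{2\varepsilon}{1+\varepsilon^2}\left(\frac4U+c\right)<0\qquad\text{for every }U>0.\tag{5}$$

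The singlon and its kink therefore hop together on the time scale $g^{-2}$, although the SSH gap is of order $g$.

A tilt distinguishes this process from the motion that forms the zero mode. The singlon crosses a block at no change of $D$. The kink carries one excess atom, so translating it by two rungs changes $D$ by 2.

The tilt does not itself trap the singlon. For $g\ll\Delta\ll1$ the singlon still has extended bands, of width approximately $4\varepsilon g^2/\Delta$. They are separated from the zero mode by approximately $c^2g^2/\Delta$. In the hard-core limit $c\to0$, this gap closes and the mode disappears.

***Localization beyond all orders.—*** Below, the constants in $O(\Delta)$ depend only on $U$. Other error terms refer to $g\to0$ at fixed $U,\Delta,M,\delta$, and are uniform in $L$ and in the number of defects.

**Theorem.** *For every $U>0$ outside a countable set there is a $\Delta_*>0$ with the following property. Fix an integer $M\ge3$ and $\delta>0$. For almost every $\Delta\in(0,\Delta_*/M)$ and all small $g$, place any number of $|-\rangle$ defects on even rungs of the DW, at least $g^{-\delta}$ rungs from each other and from the ends. Then there are a normalized state $\Psi$ and a real $E$ such that:*

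1. $\|(H-E)\Psi\|=O(Lg^M)$.
2. *For a defect placed at $j$, rung $j+x$ is in the state $|-\rangle$ with probability $|\psi_0(x)|^2+O(\Delta)+O(g)$.*
3. *For one defect, $|\langle\Psi|\,\mathcal U\,|\mathrm{def}\rangle|=\sqrt{P_0}+O(\Delta)+O(g)$. The unitary $\mathcal U$ changes each bounded local observable by $O(g)$, and $\|(\mathcal U-1)|\mathrm{def}\rangle\|=O(g\sqrt L)$.*

Let $\mathcal P_\ell(t)$ be the probability that the rungs $|j|\le2\ell$ contain exactly one $|-\rangle$ and otherwise only 0's and 2's.

**Corollary.** *Take $M=2n+1$, one defect, and the initial state $\mathcal U|\mathrm{def}\rangle$. For fixed $\ell$, all $L\le g^{-n}$ allowed by the Theorem, and all $0\le t\le g^{-n}$,*

$$\sqrt{\mathcal P_\ell(t)}\ \ge\ \sqrt{P_0}-\sqrt2\,\varepsilon^{\ell+1}-O(\Delta)-o(1).\tag{6}$$

*If $Lg^2\to0$, the same bound holds starting from the product state $|\mathrm{def}\rangle$.*

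The exponent $n$ can be as large as about $\Delta_*/2\Delta$. The ladder may be longer than the distance $gt$ that a free atom would cover in this time.

The proof has three steps. Two local Schrieffer-Wolff transformations [12] first make the DW stationary to order $M$. This leaves a problem of one singlon and a bounded number of kinks. An energy inequality then shows that every state with extra kinks crosses the zero mode with nonzero slope as $\Delta$ varies. Finally, a counting argument in the manner of Wegner [13] controls all small denominators for almost every $\Delta$.

***Experimental realization.—*** The scheme adds a uniform potential gradient to the setup of Refs. [1,2], with $J_\parallel\ll\Delta\ll J_\perp,U$. No potential marks the position of the defect. The states $|\pm\rangle$ can be prepared and read out on single rungs [14], and $|2\rangle$ is the two-atom ground state of an isolated rung.

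A direct test is to record the singlon profile with and without the gradient at times beyond $1/(g^2|\theta|)$. Our result is asymptotic, and we have not estimated how small $g$ must be in practice.

***Conclusions.—*** Emergent topological localization does not require large $U$, and with a tilt it survives to any prescribed order in the leg hopping. The tilt holds the kink in place, and the SSH zero mode binds the singlon to the kink.

The Theorem covers $|-\rangle$, the more strongly localized of the two topological defects. For $|+\rangle$ we have not established the analogue of Lemma 2 below. We make no claim about infinite times, or about undressed initial states when $L\gtrsim g^{-2}$.

## Supplementary Information

Here we prove the Theorem and the Corollary and derive Eq. (5). We use the basis of products of rung eigenstates. The subspace built from $0,\pm,2$ is called $\mathcal H_4$.

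### Rung spectrum and resonances

In terms of the modes $a_\pm$,

$$h=-\tfrac12(n_+-n_-)+\tfrac U4\big[(a_+^{\dagger2}+a_-^{\dagger2})(a_+^2+a_-^2)+4n_+n_-\big].$$

We label rung Fock states by $|n_+,n_-\rangle$. The state $|1,1\rangle$ has energy $U$. On $\{|2,0\rangle,|0,2\rangle\}$, $h$ has diagonal entries $U/2\mp1$ and off-diagonal entry $U/2$. Its eigenvalues there are $-\kappa$ and $U+\kappa$, and

$$|2\rangle=\sqrt{\tfrac{1+c}2}\,|2,0\rangle-\sqrt{\tfrac{1-c}2}\,|0,2\rangle .$$

This gives Eq. (2). Note that $0<\kappa<1<U+\kappa$ and $1-\kappa^2=U\kappa$.

The vector $a_\sigma^\dagger|2\rangle$ lies in the span of $\{|3,0\rangle,|1,2\rangle\}$ for $\sigma=+$, and of $\{|0,3\rangle,|2,1\rangle\}$ for $\sigma=-$. On these spaces $h$ equals

$$h^\sigma=\frac12\begin{pmatrix}3U-3\sigma&\sqrt3\,U\\ \sqrt3\,U&5U+\sigma\end{pmatrix},$$

with lowest eigenvalue $2U-\sigma/2-\sqrt{U^2+\sigma U+1}$.

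A hop $20\leftrightarrow\sigma\sigma$ changes the rung energy by $1\mp\kappa$ in modulus. The levels above show that every hop leaving $\mathcal H_4$ raises it. The closest case, $22\to(+,3)$, costs more than $2R-2>0$. Thus only swaps conserve the rung energy.

**Lemma 1.** *For $U$ outside a countable set, a basis state with the same particle number and total rung energy as a basis state of $\mathcal H_4$ lies in $\mathcal H_4$. It also has the same numbers of $+$, $-$ and $2$.*

*Proof.* At fixed particle number, $h$ is tridiagonal in the site basis with nonzero off-diagonal entries. Its levels are therefore simple and analytic in $U$. Each of the countably many possible energy equalities holds either identically or on a discrete set, which we discard.

All levels other than those of $0,\pm,2$ tend to $+\infty$ with $U$, so an identity cannot contain them. Since $E_2$ depends on $U$ and $E_\pm$ do not, an identity fixes the number of doublons. Energy and particle number then fix the numbers of $+$ and $-$. ∎

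We also discard the countably many $\Delta$ for which a nonzero multiple of $\Delta$ equals a difference of total rung energies. Put $H_0=\sum_jh_j+\Delta D$. A number-conserving operator that commutes with $H_0$ then preserves $\mathcal H_4$. On $\mathcal H_4$ it conserves $D$ and the number of each species.

### Elimination of the leg hopping

A *local sum* is a sum of uniformly bounded terms, each supported on an interval of bounded length (its range) and conserving the particle number there. It has norm $O(L)$, and commutators of local sums are local sums.

Given a diagonal operator $Z$ and a Hermitian term $O$, set

$$S_{ab}=-\frac{O_{ab}}{Z_a-Z_b}\ \ \text{if }Z_a\ne Z_b,\qquad S_{ab}=0\ \ \text{otherwise}.\tag{S1}$$

Then $S$ is anti-Hermitian with zero diagonal, and $O+[Z,S]$ commutes with $Z$. The range is unchanged if $Z$ is on-site, and grows by two if $Z$ couples neighbors. For both choices of $Z$ below, the denominators take finitely many values at a given range. Hence $S$ is bounded uniformly in $L$ and in its position.

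Let $P$ project onto states with at most $n_*=2M+2$ atoms per rung. Apply (S1) with $Z=H_0$ to $PHP$, order by order. This gives $S=\sum_{1\le k<M}g^kS_k$ with

$$e^{-S}PHPe^{S}=H_0+\sum_{k=2}^{M-1}g^kK_k+O(Lg^M).\tag{S2}$$

Each term of $K_k$ commutes with $H_0$. There is no $K_1$ because every hop changes $D$. The remainder follows from Taylor's formula, since conjugation preserves norms and all nested commutators are local sums. Terms of order $k$ have range at most $k+1$ and change any $n_j$ by at most $k$.

To remove the cutoff, let $Q_j$ project onto $n_j=n_*$, and let $\phi\in\mathcal H_4$ be normalized. The Taylor coefficients of $\langle\phi|e^{-S}Q_je^S|\phi\rangle$ vanish below order $2M$, because fewer than $2M$ hops cannot raise $n_j$ from 2 to $n_*$. The remainder is $O(g^{2M})$ uniformly in $L$, because $Q_j$ is local. Only rungs with $n_j=n_*$ can leak out of the range of $P$, so

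$$\|(1-P)He^S\phi\|=O(Lg^{M+1}).\tag{S3}$$

### Second-order Hamiltonian

Between states $i,i'$ of equal $H_0$-energy, $(K_2)_{i'i}=\sum_bV_{i'b}V_{bi}/(E_i-E_b)$. Call an operator a *singlon term* if it annihilates configurations with no singlon in its support.

On $\mathcal H_4$ we have $K_2=Z+Y$, where $Y$ is a sum of singlon terms and $Z$ is a sum of diagonal energies of bonds without singlons. These energies are $e_{00}=0$, $e_{20},e_{02}=p+O(\Delta)$ and $e_{22}=-q+O(\Delta)$, with

$$p=\frac{1+c}{1-\kappa}-\frac{1-c}{1+\kappa}=\frac4U+c,$$

$$q=2\sum_\sigma(1+\sigma c)\,\langle2|a_\sigma(h^\sigma+E_\sigma-2E_2)^{-1}a_\sigma^\dagger|2\rangle>0 .$$

For an isolated $|-\rangle$ singlon, intermediate states reached by a swap give terms proportional to $1/\Delta$, which we list below. The other intermediate states give two terms, analytic at $\Delta=0$.

The first is an energy $-d+O(\Delta)$ for each adjacent doublon, where

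$$d=d_1+\frac{1-c^2}{2R}+\frac{1+c}{U+\kappa-1},\qquad d_1=\langle2|a_-(h^--E_2-E_-)^{-1}a_-^\dagger|2\rangle>0 .$$

The three contributions come from three atoms on one rung, from the level $U+\kappa$, and from $|1,1\rangle$.

The second is an amplitude $-f+O(\Delta)$ to cross a block $20$ or $02$ through the intermediate state $(-,-,-)$, where $f=\varepsilon/(1+\kappa)$.

Block crossings are the only off-diagonal terms. Indeed, hops on disjoint bonds cancel, and opposite hops on adjacent bonds change the occupations by $\pm(1,-2,1)$. Hence $K_2$ preserves the word.

### Stability of the DW

Without singlons, let $N_{ab}$ count the bonds of type $ab$. Then

$$Z=\tfrac12(e_{20}+e_{02})(N_{20}+N_{02})+\tfrac12(e_{20}-e_{02})(N_{20}-N_{02})+e_{22}N_{22},$$

with $|N_{20}-N_{02}|\le1$. For small $\Delta$, the two alternating configurations therefore have strictly larger $Z$ than all other singlon-free configurations.

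On $\mathcal H_4$, apply (S1) with this $Z$ to $G=K_2+gK_3+\dots+g^{M-3}K_{M-1}$. At order $g^k$ the new generator $S_k'$ contributes $[Z,S_k']+[Y,S_k']$. The first commutator cancels everything that fails to commute with $Z$. The second is a sum of singlon terms, which we keep. With $S'=\sum_{1\le k<M}g^kS'_k$ we obtain

$$e^{-S'}Ge^{S'}=\sum_{k<M}g^kG_k+O(Lg^M),\qquad G_0=K_2.\tag{S4}$$

All terms of $S'$ and $G_k$ conserve $D$ and the species numbers, so they commute with $H_0$. Every term of $G_k$ is a singlon term or commutes with $Z$. Consequently, **each term acts as a scalar on any state that equals the DW on its support.** We subtract these scalars from now on.

A commutator of terms with ranges $r$ and $r'$ has range at most $r+r'-1$. By induction, for $k\ge1$, $S_k'$ has range at most $9k-3$ and $G_k$ has range at most $9k$.

We extend each term of $S$ and $S'$ by zero outside the local space on which it was defined, and set $\mathcal U=e^Se^{S'}$.

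### The one-defect sector

Consider the configurations of an infinite ladder that differ from $|\mathrm{def}\rangle$ on finitely many rungs and have the same species numbers and the same $D$. The operators $G_k$ preserve this sector. We label its configurations by $(w,x)$. The following facts hold.

- The position $x$ is even, because doublons contribute an even amount to $D$.
- Particle number forces $m+1$ kinks of type $22$ and $m$ of type $00$, for some $m\ge0$.
- The only word with $m=0$ is $w^0$, since translating its kink changes $D$.
- Let $r_w$ be one plus the largest distance of a kink from the origin. For $|x|>r_w$, we have $D(w,x)-D(w^0,x)=\sum_yy\,(w_y-w_y^0)$. So in this region either all even $x$ are allowed or none are.

Up to a common constant, $\Delta K_2$ acts on the word $w$ as a tridiagonal matrix

$$A_w(\Delta)=A_w^0+\Delta W_w(\Delta).$$

Write $t=t_-$. The matrix $A_w^0$ comes from the intermediate swaps. It couples $x$ to $x+2$ with amplitude $\varepsilon$ across a block $20$ and $-\varepsilon$ across a block $02$. Its diagonal is

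$$(w_{x+1/2}-1)\,t(w_{x+1/2})^2-(w_{x-1/2}-1)\,t(w_{x-1/2})^2 .$$

The matrix $W_w$ is analytic near $\Delta=0$, with $\|W_w\|+\|\partial_\Delta W_w\|\le C(m+1)$ and

$$W_w(0)=-m(2p+q)+v(x)-fT.\tag{S5}$$

Here $T$ has entry 1 for each block crossing, so $\|T\|\le2$. The potential $v(x)$ depends on the two letters adjacent to the singlon:

$$v_{22}=q-2d,\qquad v_{20}=v_{02}=-p-d,\qquad v_{00}=0 .$$

For the reference word, $A^0_{w^0}=\Gamma^\dagger\tau\Gamma$. Here $\tau_x=1$ for $x\ge0$ and $\tau_x=-1$ for $x<0$, and

$$(\Gamma u)_x=t(w^0_{x+1/2})\,u_x+t(w^0_{x+3/2})\,u_{x+2}$$

is the off-diagonal block of the SSH Hamiltonian. Its kernel is spanned by $\psi_0$.

The matrix $\Gamma\Gamma^\dagger$ has diagonal $1+\varepsilon^2$ and off-diagonal entries at most $\varepsilon$, so $\Gamma\Gamma^\dagger\ge c^2$. Hence $\|A^0_{w^0}u\|\ge c^2\|u\|$ for $u\perp\psi_0$.

By analytic perturbation theory [15], $A_{w^0}(\Delta)$ has an isolated simple eigenvalue $\lambda(\Delta)=\omega\Delta+O(\Delta^2)$. Its normalized eigenvector is $\Phi_0=\psi_0+O(\Delta)$, and

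$$\omega=\langle\psi_0|W_{w^0}(0)|\psi_0\rangle=P_0v_{22}+(1-P_0)v_{20}+\frac{4f\varepsilon}{1+\varepsilon^2}.$$

### Absence of resonances

**Lemma 2.** *For every $U>0$ there is a $\gamma>0$ such that $W_w(0)-\omega\le-\gamma$ for all words with $m\ge1$.*

*Proof.* Put $s=2f-4f\varepsilon/(1+\varepsilon^2)=2fc^2/(1+\varepsilon^2)$. By (S5), it suffices to show

$$\max(v_{22},v_{20},v_{00})-\min(v_{22},v_{20})+s<2p+q.\tag{S6}$$

We bound $s$, $d$ and $q$ in turn.

First, $s\le2c^2(1-c)\le c/2$.

Second, $\|a_-^\dagger|2\rangle\|^2=2-c$. Also $h^--E_2-E_-\ge U$, because $(U+\kappa)^2\ge U^2+1$. Finally $U+\kappa-1\ge U/2$. Therefore

$$d\le\frac{2-c}U+\frac c2+\frac{2(1+c)}U=\frac{4+c}U+\frac c2 .$$

Third, the matrix $F=h^++E_+-2E_2$ is positive, with $F_{11}=3U/2-2(1-\kappa)<3U/2$. The first component of $\varphi=a_+^\dagger|2\rangle$ satisfies $\varphi_1^2=3(1+c)/2$. The Cauchy-Schwarz inequality gives $\langle\varphi|F^{-1}|\varphi\rangle\ge\varphi_1^2/F_{11}$. Hence $q>2(1+c)^2/U$.

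Together these bounds give $s<p$ and

$$d+s\le p+c/U<p+q.$$

The difference of potentials in (S6) is one of $0$, $\pm(p+q-d)$, $p+d$ and $2d-q$. In each case (S6) follows from these two inequalities. ∎

**Lemma 3.** *Let $B_w=A_w(\Delta)-\lambda(\Delta)$. There is a $\Delta_*>0$, depending only on $U$, with the following property. For almost every $\Delta\in(0,\Delta_*/M)$ there is a $C$ such that*
$$\|B_w^{-1}\|\le C\,r_w^{10M+4}\qquad\text{for all words with }1\le m\le5M .$$

*Proof.* We have $\|\partial_\Delta B_w\|\le C(m+1)$ and $\partial_\Delta B_w=W_w(0)-\omega+O((m+1)\Delta)$. By Lemma 2, we can choose $\Delta_*$ so that on the whole interval

$$\partial_\Delta B_w\le-\gamma/2,\qquad\int_0^{\Delta_*/M}\|\partial_\Delta B_w\|\,d\Delta\le c^2/4 .$$

The matrix $B_w(0)=A_w^0$ either has dimension $O(r_w)$ or agrees with $A_{w^0}^0$ outside $O(r_w)$ sites. Its spectrum in $(-c^2,c^2)$ therefore consists of $O(r_w)$ eigenvalues, counted with multiplicity.

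Any spectral point of $B_w(\Delta)$ within $c^2/4$ of zero lies on an analytic branch that starts from one of these eigenvalues. By the Hellmann-Feynman formula, each branch has slope at most $-\gamma/2$. For $\eta\le c^2/4$, the set of $\Delta$ where $B_w$ has spectrum within $\eta$ of zero thus has measure $O(r_w\eta)$.

A word is determined by its kinks, so at most $(2r)^{10M+1}$ of our words have $r_w=r$. Choose $\eta=\frac14c^2r_w^{-10M-4}$. The measures of the bad sets then sum to at most $C\sum_rr^{-2}<\infty$.

By the Borel-Cantelli lemma, almost every $\Delta$ is bad for only finitely many words. Each $B_w$ is invertible except at finitely many $\Delta$, so these remaining words can be absorbed into $C$. ∎

### Construction of the localized state

Let $\rho=\max(r_w,|x|)$, and let $\mathcal S$ be the space of vectors with $\|\rho^\nu\Phi\|<\infty$ for all $\nu$. A configuration equals the DW beyond distance $\rho+1$. Only $O(\rho)$ terms of $G_k$ act on it, and each changes $\rho$ by a bounded amount. Hence $G_k\mathcal S\subset\mathcal S$.

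For a suitable real $e_0$ we have $G_0-e_0=\Delta^{-1}\bigoplus_wB_w$. All nested commutators of $B_w$ with $x$ are bounded uniformly in $w$. Iterating $[x,B_w^{-1}]=B_w^{-1}[B_w,x]B_w^{-1}$ gives

$$\big\|(1+|x|)^\nu B_w^{-1}(1+|x|)^{-\nu}\big\|\le C_\nu\big(1+\|B_w^{-1}\|\big)^{\nu+1}.$$

The same estimate applies to the resolvent of $B_{w^0}$ on a small circle around zero. Contour integration then shows that $\Phi_0\in\mathcal S$ and that the reduced resolvent of $B_{w^0}$ preserves $\mathcal S$.

With Lemma 3, we conclude that $G_0-e_0$ can be inverted within $\mathcal S$ on all vectors that are orthogonal to $\Phi_0$ and supported on words with $m\le5M$.

We now solve, for $k=1,\dots,M-1$,

$$(G_0-e_0)\Phi_k=\sum_{i=1}^k(e_i-G_i)\,\Phi_{k-i},$$

choosing $e_k$ so that the right side is orthogonal to $\Phi_0$. A term of $G_i$ changes at most $9i$ consecutive letters, and so creates at most $10i$ kinks. By induction $\Phi_k$ involves only words with $m\le5k$, and every step is permitted.

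The vector $\sum_{k<M}g^k\Phi_k$ solves the eigenvalue equation of $\sum_{k<M}g^kG_k$ up to $O(g^M)$. Restricting it to $\rho\le g^{-\delta}/3$ changes this residual by less than any power of $g$, because each $\Phi_k$ lies in $\mathcal S$.

Place a normalized translate of the restricted vector at each defect and the DW elsewhere, and call the product $\Phi$. It is an eigenvector of $H_0$. For small $g$, each term of $G_k$ either vanishes on $\Phi$ or meets only one defect window. In the latter case it coincides with the corresponding term of the infinite ladder. The residuals therefore add up to $O(Lg^M)$.

Set $\Psi=\mathcal U\Phi$. Equations (S2)–(S4) give statement 1. We may take $E$ real, since dropping its imaginary part cannot increase the residual.

For a bounded local observable $O$,

$$\|\mathcal U^\dagger O\,\mathcal U-O\|\le\|[S,O]\|+\|[S',O]\|=O(g).$$

Together with $\Phi_0=\psi_0+O(\Delta)$, this gives statement 2. The overlap in statement 3 equals $|\langle\Phi|\mathrm{def}\rangle|=\sqrt{P_0}+O(\Delta)+O(g)$.

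In the product state $|\mathrm{def}\rangle$, the terms of $S$ have zero mean, and terms with disjoint supports are uncorrelated. Hence

$$\|(e^S-1)|\mathrm{def}\rangle\|\le\|S|\mathrm{def}\rangle\|=O(g\sqrt L).$$

The same holds for $S'$, which completes the proof of the Theorem. ∎

For the Corollary, let $\chi(t)$ be the evolved state and $\Pi$ the projector that defines $\mathcal P_\ell$. Then

$$\|\Pi\chi(t)\|\ \ge\ |\langle\Psi|\chi(t)\rangle|-\|(1-\Pi)\Psi\|\ \ge\ |\langle\Psi|\chi(0)\rangle|-t\,\|(H-E)\Psi\|-\|(1-\Pi)\Psi\| .$$

For $M=2n+1$ and $L,t\le g^{-n}$, the middle term is $O(g)$. The weight of $\psi_0$ outside $|x|\le2\ell$ is $2\varepsilon^{2\ell+2}/(1+\varepsilon^2)$. Hence the last term is at most $\sqrt2\,\varepsilon^{\ell+1}+O(\Delta)+O(g)$. Statement 3 now gives Eq. (6) for both initial states. ∎

### Motion of the interface without tilt

At $\Delta=0$ the swaps are resonant and do not enter the second-order Hamiltonian. The word of the translated mode differs from $w^0$ by replacing the block $20$ between $x=0$ and $x=2$ with $02$. Three second-order processes do this:

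- The doublon hops, $20\to02$, with amplitude $p$, while the singlon stays at any even $x$.
- $(-,2,0)\to(0,2,-)$ has amplitude $-d_1-f$, through $(0,3,0)$ or $(-,-,-)$.
- $(2,0,-)\to(-,0,2)$ has amplitude $-f$, through $(-,-,-)$.

Their weights are $\sum_x\psi_0(x)\psi_0(x-2)=-2\varepsilon/(1+\varepsilon^2)$, $P_0$ and $P_0\varepsilon^2$, respectively. Therefore

$$\theta=-\frac{2p\varepsilon}{1+\varepsilon^2}-P_0d_1-f(1-\varepsilon^2),$$

which gives Eq. (5).

Consider a fixed ladder ending on even rungs, with $U$ as in Lemma 1. By degenerate perturbation theory [15], as $g\to0$ the evolution of a zero mode over the time $u/g^2$ is generated, up to a phase, by the second-order Hamiltonian projected onto the zero modes. The probability of finding the translated mode is then $\theta^2u^2+O(u^3)$, with a correction to $\theta$ that is exponentially small in the distance to the ends.
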